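\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Elliptic K3 Surfaces and Janus-like Modular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In each dimension from $3$ to $8$ we exhibit a moduli space of lattice-polarized K3 surfaces which, away from Heegner divisors, is also an arithmetic ball quotient with mirrors removed. The ball uniformization is given by twisted periods of an elliptic fibration. The Weierstrass coefficients of this fibration produce both the ring of orthogonal modular forms and the ring of unitary modular forms, and the two Baily--Borel compactifications differ by a variation of GIT.
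\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $\Lambda_{K3}=U^{\oplus 3}\oplus E_8(-1)^{\oplus 2}$ be the second cohomology lattice of a complex K3 surface, where $U$ is the hyperbolic plane. Let $S\subset\Lambda_{K3}$ be a primitive sublattice whose orthogonal complement $L$ has signature $(2,n)$. The periods of $S$-polarized K3 surfaces \cite{Dol} fill out the orthogonal modular variety $\mathrm{O}^+(L)\backslash\D(L)$. Here $\D(L)$ is one of the two components of
\[
 \big\{[z]\in\PP(L\otimes\C):\ \langle z,z\rangle=0,\ \langle z,\overline z\rangle>0\big\},
\]
and $\mathrm{O}^+(L)$ is its stabilizer in $\mathrm{O}(L)$.

Ball quotients form a second class of modular varieties. If $\Lambda$ is a Hermitian lattice of signature $(1,n)$ over the integers of an imaginary quadratic field, then the positive lines in the associated complex vector space form a ball $\B^n$. Each finite-index subgroup $\Gamma\le\mathrm{U}(\Lambda)$ gives a quasi-projective variety $\Gamma\backslash\B^n$. In the theory of K3 surfaces, balls normally occur as proper subdomains of $\D(L)$, cut out by an automorphism \cite{DK}.

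For $n\ge2$ the domains $\D(L)$ and $\B^n$ are not biholomorphic. It can nevertheless happen that there is an isomorphism of varieties
\begin{equation}\label{eqn:janus}
 \mathrm{O}^+(L)\backslash\big(\D(L)\smallsetminus\mathscr{H}\big)\ \cong\ \Gamma\backslash\big(\B^n\smallsetminus\mathscr{H}'\big),
\end{equation}
possibly after passing to a finite-index subgroup on the left, where $\mathscr{H}$ and $\mathscr{H}'$ are locally finite unions of hyperplane sections. Borrowing a term of Hunt and Weintraub \cite{HW}, one calls such a situation \emph{Janus-like}. The basic example has dimension three. Six points on a line determine both a Kummer surface and a cyclic triple cover of the line. With the points labeled, the Baily--Borel compactifications of the two period spaces are the Igusa quartic and the Segre cubic. Maeda and Nagano \cite{MN} recently worked out an analogue in dimension four, in which six points in a plane determine both a K3 surface and a cubic surface.

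Both examples rest on classical configuration spaces. To our knowledge it has been open whether \eqref{eqn:janus} can occur for any $n>4$. We show that it occurs for $n=5,6,7,8$. One construction covers all dimensions from $3$ to $8$, and it also explains how the two compactifications are related.

\subsection{Statement of Results}
Choose root lattices $R_0,R_\infty\in\{D_4,E_6,E_7,E_8\}$ with $\operatorname{rk}R_0<\operatorname{rk}R_\infty$, and set
\[
 S=U\oplus R_0(-1)\oplus R_\infty(-1).
\]
Then $L=U^{\oplus2}\oplus K(-1)$, where $K$ is the sum of the orthogonal complements of $R_0$ and $R_\infty$ in $E_8$. We consider the elliptic K3 surfaces
\begin{equation}\label{eqn:weier}
 \mathcal{X}\colon\quad y^2=x^3+f(t)\,x+g(t),\qquad f=\sum f_it^i,\quad g=\sum g_jt^j,
\end{equation}
with the coefficients listed below. The table also defines an integer $m$.
\begin{center}
\begin{tabular}{c|cc|c|ll|c}
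$n$ & $R_0$ & $R_\infty$ & $K$ & \multicolumn{2}{c|}{coefficients} & $m$\\
\hline
3 & $E_7$ & $E_8$ & $A_1$ & $f_3,f_4$ & $g_5,g_6,g_7$ & 6\\
4 & $E_6$ & $E_8$ & $A_2$ & $f_3,f_4$ & $g_4,\dots,g_7$ & 6\\
5 & $E_6$ & $E_7$ & $A_2\oplus A_1$ & $f_3,f_4,f_5$ & $g_4,\dots,g_7$ & 4\\
6 & $D_4$ & $E_8$ & $D_4$ & $f_2,f_3,f_4$ & $g_3,\dots,g_7$ & 6\\
7 & $D_4$ & $E_7$ & $D_4\oplus A_1$ & $f_2,\dots,f_5$ & $g_3,\dots,g_7$ & 4\\
8 & $D_4$ & $E_6$ & $D_4\oplus A_2$ & $f_2,\dots,f_5$ & $g_3,\dots,g_8$ & 3
\end{tabular}
\end{center}
Write $\zeta_m=e^{2\pi i/m}$. The ring $\OO=\Z[\zeta_m]$ is the ring of Eisenstein or Gaussian integers.

\begin{thm}\label{mainth1}
In each of the six cases there exist a Hermitian $\OO$-lattice $\Lambda$ of signature $(1,n)$, a finite-index subgroup $\Gamma\le\mathrm{U}(\Lambda)$ containing the scalars, and an isomorphism \eqref{eqn:janus}. Here $\mathscr{H}$ is a locally finite union of hyperplane sections $r^\perp$ with $r\in L$, and $\mathscr{H}'$ is a locally finite union of mirrors of complex reflections in $\Gamma$. For a general surface \eqref{eqn:weier}, the isomorphism takes the periods of $dx\wedge dt/y$ to the periods of
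\[
 t^{-1/m}\,\frac{dx\wedge dt}{y}.
\]
\end{thm}

Let $V\cong\C^{n+2}$ be the space of coefficients. Give $f_i$ the bidegree $(4,i)$ and $g_j$ the bidegree $(6,j)$. For $\rho\in\mathbb{Q}$, let $\CC^\rho_k\subset\C[V]$ be the space of polynomials of bidegree $(k,\rho k)$, and put
\[
 \CC^\rho=\bigoplus_{k\ge0}\CC^\rho_k,\qquad Q_\rho=\operatorname{Proj}\CC^\rho .
\]
The varieties $Q_\rho$ are GIT quotients of $V$ by one two-dimensional torus, for varying linearization.

\begin{thm}\label{mainth2}
The two period maps induce isomorphisms of graded rings
\[
 M_*(\mathrm{O}^+(L))\cong\CC^{1},\qquad M_*(\Gamma)\cong\CC^{1-1/m},
\]
where $M_*$ denotes the ring of modular forms with trivial character. The Baily--Borel compactifications of $\mathrm{O}^+(L)\backslash\D(L)$ and $\Gamma\backslash\B^n$ are therefore the toric varieties $Q_1$ and $Q_{1-1/m}$.
\end{thm}

In three of the cases the two quotients have a common compactification, with no divisors removed.

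\begin{cor}\label{maincor}
For $n=3,4,6$, both $\mathrm{O}^+(L)\backslash\D(L)$ and $\Gamma\backslash\B^n$ are Zariski open in the projective variety $Q_{11/12}$, which has only finite quotient singularities.
\end{cor}

The proofs are completed in Section~\ref{sec:proofs}. The main point is that the twisted period map has degree one. An estimate for the Hodge norm shows that every divisor along which this map could branch is visible in $V$. Along each such divisor, the order of the local monodromy bounds the pole of the Jacobian of the periods. These bounds add up to exactly the weight of the Jacobian, so all of them are attained. This excludes any branching over the ball, and the ball is simply connected. Appendix~\ref{appendix} lists generators in five cases where the rings are free.

We do not determine the index of $\Gamma$ in $\mathrm{U}(\Lambda)$, and we do not claim that $8$ is the largest dimension in which \eqref{eqn:janus} is possible. The compactifications here are singular, unlike the smooth ones considered in \cite{HW}.

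\subsection{Previous work}
The threefold case goes back to Hunt \cite{Hunt} and to Hunt and Weintraub \cite{HW}. The ball quotient for six points on a line is one of those of Deligne and Mostow \cite{DM}. The fourfold of \cite{MN} compares the uniformizations of Matsumoto, Sasaki and Yoshida \cite{MSY} and of Allcock, Carlson and Toledo \cite{ACT}, following a suggestion in \cite{ACT}. Plane quartics give a six-dimensional relative \cite{Kondo}, in which the Siegel space of degree three replaces $\D(L)$. Our case $n=3$ concerns the classical moduli space of curves of genus two and is included for uniformity.

Reading Weierstrass coefficients as orthogonal modular forms is an established technique; see \cite{Kumar,CD,HU,CMW,Sakai}. In particular, the first isomorphism of Theorem~\ref{mainth2} is of a known kind, and for $R_\infty=E_8$ the ring is one of the free algebras of \cite{WW}. The new statements are those involving $\Gamma$.

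Heckman and Looijenga \cite{HL} uniformized the moduli of rational elliptic surfaces by a ball, and Doran \cite{Doran} studied related pull-back constructions. Both use local systems of rank one. We twist the rank-two local system of the fibration itself, which amounts to a cyclic base change of the kind used by Kuwata \cite{Kuwata} to study Mordell--Weil ranks. Ball quotient moduli spaces of larger dimension are known, up to Engel's twelve-dimensional example \cite{Engel}. The feature of interest here is the second, orthogonal uniformization.

Finally, two ideas in the proof have well-known antecedents. Deducing a uniformization from conditions on local monodromy is the method of \cite{DM} and \cite{CHL}. Identifying a Jacobian from its forced zeros and its weight is the method of Aoki and Ibukiyama \cite{AI}.

\section{Geometric Aspects: Fibrations with Two Star Fibers}

\subsection{Preliminaries}
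We use the following data from Kodaira's classification \cite{Miranda}. Here $e$ is the vanishing order of $\Delta=4f^3+27g^2$, and $m_R=12/(12-e)$.
\begin{center}
\begin{tabular}{c|cccc}
$R$ & $D_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
fiber & $I_0^*$ & $IV^*$ & $III^*$ & $II^*$\\
general orders of $(f,g)$ & $(2,3)$ & $(3,4)$ & $(3,5)$ & $(4,5)$\\
$e$ & 6 & 8 & 9 & 10\\
$m_R$ & 2 & 3 & 4 & 6
\end{tabular}
\end{center}
The monodromy around such a fiber is semisimple with eigenvalues $\zeta_{m_R}^{\pm1}$. Let $e_0,m_0$ and $e_\infty,m_\infty$ be the values for $R_0$ and $R_\infty$. Then $2\le m_0<m_\infty=m$ and $n=22-e_0-e_\infty$.

For $a=(f,g)\in V$ we have $\Delta=\sum_{k=e_0}^{24-e_\infty}\Delta_kt^k$. Up to constants, the lowest and highest coefficients are powers, with exponent at most three, of the irreducible polynomials
\[
 d_0=\begin{cases}4f_2^3+27g_3^2,&R_0=D_4,\\ g_4,&R_0=E_6,\\ f_3,&R_0=E_7,\end{cases}
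 \qquad
 d_\infty=\begin{cases}g_8,&R_\infty=E_6,\\ f_5,&R_\infty=E_7,\\ g_7,&R_\infty=E_8.\end{cases}
\]
Let $\Disc$ be the discriminant of the polynomial $\Delta/t^{e_0}$ of degree $n+2$, and set
\[
 V^\circ=\{d_0\,d_\infty\Disc\neq0\}.
\]
For $a\in V^\circ$, the minimal resolution $\mathcal{X}_a$ of \eqref{eqn:weier} is a K3 surface. It has the star fibers belonging to $R_0$ and $R_\infty$ over $t=0$ and $t=\infty$, and $n+2$ nodal fibers.

Let $\tilde f,\tilde g$ be obtained from $f,g$ by dividing out the lowest power of $t$ that occurs in the family. In all six cases
\begin{equation}\label{eqn:degrees}
 \deg\tilde f\le3,\qquad\deg\tilde g\le5 .
\end{equation}

\subsection{The torus action}\label{ssec:torus}
The torus $T=(\C^\times)^2$ acts on $V$ by
\[
 (\lambda,\mu)\cdot(f,g)=\big(\lambda^4f(\mu t),\ \lambda^6g(\mu t)\big).
\]
This action defines the bigrading. By the \emph{weight} of a function on $V$ we mean its degree of homogeneity in $\lambda$. The \emph{slope} of the coordinate $f_i$ is $i/4$, and that of $g_j$ is $j/6$.

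A point is $\rho$-\emph{semistable} if it has a nonzero coordinate of slope $\le\rho$ and one of slope $\ge\rho$. It is $\rho$-\emph{stable} if this holds with both inequalities strict. These are the notions of GIT for the quotient $Q_\rho$. Unless stated otherwise,
\[
 \rho\in\{1,\ 1-1/m\},\qquad\text{so that}\qquad e_0<12\rho<24-e_\infty .
\]
The following facts are read off from the list of coefficients. Every point of $V^\circ$ is stable, and the unstable locus has codimension at least two. The variety $Q_\rho$ is normal and projective of dimension $n$, and it contains the geometric quotient $Q^s_\rho$ of the stable locus as an open subset. At most two coordinates have slope exactly $\rho$, so $Q_\rho\smallsetminus Q_\rho^s$ has dimension at most one. Hence each prime divisor of $Q_\rho$ comes from a $T$-invariant prime divisor of $V$ that meets the stable locus.

The subgroup $(\lambda,\mu)=(e^{-\rho z},e^z)$ of $T$ is generated by the vector field
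\[
 \xi=\sum_i(i-4\rho)f_i\frac{\partial}{\partial f_i}+\sum_j(j-6\rho)g_j\frac{\partial}{\partial g_j},
\]
whose zero locus has codimension at least two.

\subsection{The discriminant}
Let $\Res$ be the resultant of $\tilde f$ and $\tilde g$, an irreducible polynomial on $V$.

\begin{lem}\label{lem:disc}
The expression
\[
 \delta=\begin{cases}\Disc/\Res^3,&m=3,4,\\ \Disc/(g_7^2\Res^3),&m=6,\end{cases}
\]
is a polynomial. For $m=3,4$ it vanishes wherever the top coefficients of $f$ and $g$ both vanish.
\end{lem}
\begin{proof}
Near a general point of $\{\Res=0\}$, the polynomials $f$ and $g$ have simple zeros at a distance $\epsilon\asymp|\Res|$ from each other. Two roots of $\Delta$ are then at distance $O(\epsilon^{3/2})$, so $\Disc=O(\epsilon^3)$.

For the remaining claims use the coordinate $t'=1/t$. After the fixed power of $t'$ is removed, $\Delta$ becomes
\begin{align*}
 &4t'(f_5+f_4t'+\cdots)^3+27(g_8+g_7t'+\cdots)^2&&(m=3),\\
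 &4(f_5+f_4t'+\cdots)^3+27t'(g_7+g_6t'+\cdots)^2&&(m=4),\\
 &4t'^2(f_4+f_3t'+\cdots)^3+27(g_7+g_6t'+\cdots)^2&&(m=6).
\end{align*}
For $m=6$, near a general point of $\{g_7=0\}$, two roots have size $O(|g_7|)$. Thus $g_7^2$ divides $\Disc$.

For $m=3,4$, take a general line with parameter $\epsilon$ through a general point at which both top coefficients vanish. On this line $|\Res|\asymp|\epsilon|$. If $m=3$, two roots are at distance $O(\epsilon^2)$, so $\Disc=O(\epsilon^4)$. If $m=4$, three roots have size $O(\epsilon)$, so $\Disc=O(\epsilon^6)$. In both cases $\delta$ vanishes at $\epsilon=0$.
\end{proof}

Let $V_{\mathrm{nod}}$ be the closure of the set of $a\in V$ for which \eqref{eqn:weier} has a singular point over some $t\neq0,\infty$. Embed $\C\times\C^\times$ in projective space by the monomials $x^3$, $t^ix$, $t^j$ of the family. Then $V_{\mathrm{nod}}$ is the part of the dual variety where the coefficient of $x^3$ equals $1$. We use the biduality theorem \cite[Chapter~1]{GKZ} in the following form. The dual of a linearly nondegenerate irreducible variety is irreducible and is not a cone. If it is a hypersurface, then a general tangent hyperplane is tangent at a single point, where the hyperplane section has an ordinary double point.

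Let $\delta_0$ be the reduced equation of $V_{\mathrm{nod}}$ if this set is a hypersurface, and let $\delta_0=1$ otherwise. None of $\Res,d_0,d_\infty$ is proportional to $\delta_0$, because after homogenization each of them defines a cone. Consequently
\begin{equation}\label{eqn:divides}
 \delta_0\ \text{ divides }\ \delta .
\end{equation}
At a multiple root $t_1\ne0$ of $\Delta$, either $f(t_1)=g(t_1)=0$ or the surface is singular. Therefore
\begin{equation}\label{eqn:boundary}
 V\smallsetminus V^\circ=\{\delta_0\,d_0\,d_\infty\Res=0\}.
\end{equation}

\subsection{Ordinary periods}
For $a\in V^\circ$, the zero section and the fiber components span a copy of $S$ in $H^2(\mathcal{X}_a,\Z)$. It is primitive, since the discriminant form of $S$ has no nonzero isotropic element. The primitive embedding is unique by \cite[Theorem~1.14.4]{Nikulin}, so its complement is $L$. The class of $dx\wedge dt/y$ defines a period map
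\[
 p_1\colon V^\circ/T\longrightarrow\mathrm{O}^+(L)\backslash\D(L).
\]

\begin{prop}\label{prop:k3}
The map $p_1$ is birational. The period map extends holomorphically to each $1$-stable point of $V$ with $\Delta\not\equiv0$.
\end{prop}
\begin{proof}
Period maps to arithmetic quotients are algebraic \cite{Borel}, and both sides have dimension $n$. So it suffices for the first claim to prove injectivity.

Suppose that $a$ and $a'$ have the same image. The diagram automorphisms of $R_0\oplus R_\infty$ induce all isometries of the discriminant form of $S$. Hence the Hodge isometry between the two copies of $L$ extends to a Hodge isometry $H^2(\mathcal{X}_a,\Z)\to H^2(\mathcal{X}_{a'},\Z)$ which matches the fiber classes $F$, the zero sections $O$, and the fiber components disjoint from $O$. The class $O+2F$ is big and nef, and the curves orthogonal to it are $O$ and these components. So the isometry takes an ample class to an ample class. By the Torelli theorem it comes from an isomorphism of elliptic surfaces with section. This isomorphism fixes $t=0$ and $t=\infty$ because $R_0\neq R_\infty$. Thus $a'\in T\cdot a$.

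At a $1$-stable point the equation is minimal over $0$ and $\infty$, and by \eqref{eqn:degrees} it is minimal elsewhere. If $\Delta\not\equiv0$, it defines a K3 surface with rational double points. Simultaneous resolution after a finite base change gives the extension.
\end{proof}

\subsection{Twisted periods}
Let $\ell$ be a divisor of $12$ which is a multiple of $m$. Denote by $\mathcal{Y}^{(\ell)}_a$ the minimal Weierstrass model of the base change $t=s^\ell$, and by $\tau$ its deck transformation $s\mapsto\zeta_\ell s$. For $a\in V^\circ$ put
\[
 H_a=\big\{c\in H^2(\mathcal{Y}_a^{(\ell)},\C):\ \tau^*c=\zeta_m^{-1}c\big\}.
\]
Let $\iota\colon C\hookrightarrow\PP^1$ be the inclusion of the set of $t$ with smooth fiber. Let $\mathbb{V}$ be the local system of first cohomology groups on $C$, twisted by the character of $t^{-1/m}$. The Leray spectral sequence gives $H_a=H^1(\PP^1,\iota_*\mathbb{V})$. In particular, the local system formed by the spaces $H_a$ does not depend on $\ell$.

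If $d_0d_\infty\neq0$, the fibers of $\mathcal{Y}_a^{(12)}$ over $s=0,\infty$ are smooth. Hence $\mathcal{Y}_a^{(12)}$ is a smooth surface whenever also $a\notin V_{\mathrm{nod}}$. We use this surface to define on $H_a$ the Hermitian form $\int c\wedge\overline{c'}$ and the lattice $\Lambda=H_a\cap H^2(\mathcal{Y}^{(12)}_a,\OO)$. Both are preserved by the monodromy over $V^\circ$.

\begin{prop}\label{prop:hodge}
The Hermitian form on $H_a$ has signature $(1,n)$. Its $(2,0)$-part is the line spanned by $t^{-1/m}dx\wedge dt/y$.
\end{prop}
\begin{proof}
The local monodromy of $\mathbb{V}$ at $0$ does not have the eigenvalue $1$, since $1/m_0\pm1/m\notin\Z$. So $\iota_*\mathbb{V}$ has no cohomology in degrees $0$ and $2$. At $\infty$ exactly one eigenvalue equals $1$, since $m\ge3$. At each nodal fiber the invariants have codimension one. The Euler characteristic gives
\[
 \dim H_a=2+1+(n+2)-4=n+1 .
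\]

The holomorphic $2$-forms on $\mathcal{Y}_a^{(12)}$ are spanned by forms $t^\nu dx\wedge dt/y$ with $12\nu\in\Z$. Near $s=0$ the minimal model has coordinates $s^{-2e_0}x$ and $s^{-3e_0}y$, so this form has order $12\nu+11-e_0$ there. It is regular at $s=0$ exactly when $\nu>-1/m_0$. Likewise it is regular at $s=\infty$ exactly when $\nu<1/m$. The interval $(-1/m_0,1/m)$ contains exactly one number congruent to $-1/m$ modulo $\Z$, and none congruent to $1/m$. Hence $H_a$ has Hodge numbers $(1,n,0)$. Since $H_a$ is orthogonal to a $\tau$-invariant ample class, the Hodge index theorem gives the signature.
\end{proof}

We now treat both period maps together. Set
\[
 \omega=t^{\rho-1}\frac{dx\wedge dt}{y},\qquad
 (G,\D)=\begin{cases}(\mathrm{O}^+(L),\D(L)),&\rho=1,\\ (\mathrm{U}(\Lambda),\B^n),&\rho=1-1/m.\end{cases}
\]
Let $P(a)$ be the class of $\omega$ in a flat trivialization. This is a multivalued holomorphic map from $V^\circ$ to the affine cone over $\D$. A change of variables shows that
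\begin{equation}\label{eqn:scaling}
 P\big((\lambda,\mu)\cdot a\big)=\lambda^{-1}\mu^{-\rho}P(a).
\end{equation}
Thus $P$ is constant along $\xi$, and it induces a map $p_\rho\colon V^\circ/T\to G\backslash\D$, which is algebraic by \cite{Borel}.

\begin{prop}\label{prop:torelli}
Let $\rho=1-1/m$. At every point of $V^\circ$, the kernel of $dP$ is spanned by $\xi$. Hence $P$ is a submersion to $\C^{n+1}$, and $p_\rho$ is dominant and generically finite.
\end{prop}
\begin{proof}
Let $u(t)\in\C^2$ be the period vector of $dx/y$ on the fiber over $t\in C$, and put $v=t^{-1/m}u$. A dot denotes the derivative along a vector in the kernel of $dP$, and a prime denotes $d/dt$. The image of $[\omega]$ in $H^1(C,\mathbb{V})$ is the class of $v\,dt$. Therefore $\dot v=w'$ for a multivalued holomorphic function $w$ on $C$ with the same monodromy as $v$. We estimate $v$ and $w$ on sectors at the punctures.
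\begin{enumerate}[label=(\roman*)]
\item At a nodal fiber $t=t_1$, in a suitable basis, $u=(\varphi,\ \frac{1}{2\pi i}\varphi\log(t-t_1)+\psi)$. Here $\varphi,\psi$ are holomorphic in $(t,a)$ and $\varphi\neq0$. So $|v|$ is bounded below, and $\dot v=O(|t-t_1|^{-1})$. Both $v$ and $w$ grow at most logarithmically.
\item At $t=0$, the vector $t^{e_0/12}u$ is holomorphic in $(t^{1/12},a)$ and nonzero. Thus $|v|\asymp|t|^{-\theta}$ and $\dot v=O(|t|^{-\theta})$, where $\theta=1-1/m_0+1/m<1$. It follows that $w$ has a limit at $0$. The limit is invariant under the local monodromy, so it is zero, and $w=O(|t|^{1-\theta})$.
\item At $t=\infty$ we have in the same way $|v|\asymp|t|^{-1-2/m}$ and $\dot v=O(|t|^{-1-2/m})$. Thus $w=O(1)$.
\end{enumerate}
The function $t^{2/m}\det(v,w)$ is single-valued on $C$. Its singularities at the nodal fibers are removable by (i). It is $O(|t|^{2/m_0-1})$ at $0$, hence holomorphic there, and it is $O(|t|^{-1})$ at $\infty$. So it vanishes identically.

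Since $v$ has no zeros on $C$, we get $w=rv$ with $r$ holomorphic and single-valued. By (i) and (ii), $r$ is entire and $r(0)=0$. By (iii), $r=O(|t|^{1+2/m})$, and $2/m<1$. Hence $r=ct$ for a constant $c$, which means
\[
 \dot u=c\,(\rho u+tu').
\]
The right side is the derivative of $u$ along $c\,\xi$. The period lattice of a fiber determines its Weierstrass coefficients holomorphically, so $(\dot f,\dot g)=c\,\xi$.
\end{proof}

\section{Orthogonal and unitary modular forms}

A modular form of weight $k$ for a finite-index subgroup of $G$ is an invariant holomorphic function on the cone over $\D$ that is homogeneous of degree $-k$. Equivalently, it is an invariant section of $\mathcal{L}^k$, where $\mathcal{L}$ is the tautological line bundle. Since $n\ge3$, Koecher's principle makes a condition at the cusps unnecessary. The Baily--Borel compactification is the $\operatorname{Proj}$ of the ring of modular forms \cite{BB}.

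The bundle $\mathcal{L}$ carries the invariant Hodge metric. For any local holomorphic section $\sigma$ without zeros, $-\log\|\sigma\|$ is strictly plurisubharmonic on $\D$. For sufficiently divisible $k$, the bundle $\mathcal{L}^k$ and its metric descend to $G\backslash\D$.

\subsection{The Hodge norm}

\begin{lem}\label{lem:norm}
Let $\mathcal{K}\subset V$ be a compact set of $\rho$-semistable points, and let $\eta>0$. There are constants $c,C>0$ such that
\[
 c\ \le\ \|\omega_a\|^2\ \le\ C\,|d_0(a)d_\infty(a)|^{-\eta}\qquad\text{for all }a\in\mathcal{K}\cap V^\circ .
\]
Moreover, $\|\omega_a\|\to\infty$ when $a$ tends to a point of $\mathcal{K}$ that is not stable.
\end{lem}
\begin{proof}
Up to a constant factor,
\[
 \|\omega_a\|^2=\int_\C|t|^{2\rho-2}A(t)\,d\mathrm{vol}(t),
\]
where $A(t)$ is the covolume of the period lattice of the fiber. Put $b=|f|^3+|g|^2$. The product $A\,b^{1/6}$ is invariant under rescaling of the fiber. It is positive and continuous, and it tends to infinity logarithmically as $|\Delta|/b\to0$. Hence, for each small $\eta>0$,
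\begin{equation}\label{eqn:area}
 c\,b^{-1/6}\ \le\ A\ \le\ C\,b^{-1/6+\eta}\,|\Delta|^{-\eta}.
\end{equation}
The first inequality gives the lower bound. At a point that is not stable, $b=O(|t|^{12\rho})$ near $0$ or near $\infty$. The integral of $|t|^{2\rho-2}b^{-1/6}$ then diverges, and Fatou's lemma gives the last assertion.

For the upper bound we use an elementary fact. If $\kappa d<2$, then $\int_{1\le|t|\le2}|q|^{-\kappa}$ is bounded uniformly over polynomials $q$ of degree at most $d$ whose largest coefficient has modulus $1$. To see this, factor $q$ and apply H\"older's inequality. Define
\[
 M(r)=\max_{i,j}\big(|f_i|^3r^{3i},\,|g_j|^2r^{2j}\big),\qquad D(r)=\max_k|\Delta_k|r^k .
\]
On the annulus $r\le|t|\le2r$, use $b\ge|f|^3$ or $b\ge|g|^2$, according to which polynomial attains the maximum $M(r)$. Then apply H\"older's inequality with exponents $9/8$ and $9$ to the two factors in \eqref{eqn:area}. By \eqref{eqn:degrees}, the first factor has $\kappa d\le\frac53\cdot\frac98<2$, and the second has $\kappa d<2$ for small $\eta$. So the annulus contributes at most
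\begin{equation}\label{eqn:annulus}
 C\,r^{2\rho}M(r)^{-1/6}\big(M(r)/D(r)\big)^{\eta}.
\end{equation}

Put $\epsilon=|d_0d_\infty|^3$ and $M_0(r)=\max(r^{e_0},r^{24-e_\infty})$. Uniformly on $\mathcal{K}$ we have
\[
 c\,\epsilon\,M_0(r)\le D(r)\le C\,M(r)\le C'M_0(r),\qquad M(r)\ge c\,r^{12\rho}.
\]
The last inequality is where semistability is used. Since $e_0<12\rho<24-e_\infty$, there is a $\beta>0$ such that \eqref{eqn:annulus} is at most
\[
 C\,\epsilon^{-\eta}\min\big(1,\ \epsilon^{-1/6}\min(r,1/r)^\beta\big).
\]
The sum over $r\in2^\Z$ is $O(\epsilon^{-\eta}(1+|\log\epsilon|))$. As $\eta$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{Coefficients as sections of the Hodge bundle}
Let $Z_\rho$ be the normalization of $G\backslash\D$ in the function field of $V^\circ/T$. It is finite over $G\backslash\D$ and birational to $Q_\rho$. By Proposition~\ref{prop:k3}, $Z_1=\mathrm{O}^+(L)\backslash\D(L)$. For $F\in\CC^\rho_k$, the expression $F\omega^{\otimes k}$ is $T$-invariant by \eqref{eqn:scaling}. For sufficiently divisible $k$ it therefore defines a section of $\mathcal{L}^k$ on a dense open subset of $Z_\rho$.

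\begin{prop}\label{prop:open}
The birational map $Z_\rho\dashrightarrow Q_\rho$ is an open embedding with image in $Q_\rho^s$. For sufficiently divisible $k$, the rule $F\mapsto F\omega^{\otimes k}$ identifies $\OO_{Q_\rho}(k)|_{Z_\rho}$ with $\mathcal{L}^k$.
\end{prop}
\begin{proof}
Choose $k$ so that $\mathcal{L}^k$ descends and a basis $F_1,\dots,F_p$ of $\CC_k^\rho$ generates the $k$th Veronese subring. Put $\sigma_i=F_i\omega^{\otimes k}$.

Let $\mathcal{K}$ be the set of $a\in V$ for which the coordinates of slope $\le\rho$ have maximal modulus $1$, and the same holds for those of slope $\ge\rho$. It is a compact set of semistable points. It meets every stable orbit: first use the flow of $\xi$ to balance the weighted sizes of the coordinates on the two sides of $\rho$, and then rescale by $\lambda$. On $\mathcal{K}$ the function $\max_i|F_i|$ is bounded above and below by positive constants. If a general point of $Z_\rho$ is represented by $a\in\mathcal{K}$, then Lemma~\ref{lem:norm} gives
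\begin{equation}\label{eqn:twosided}
 c\le\max_i\|\sigma_i\|\le C_\eta\,|d_0(a)d_\infty(a)|^{-\eta}\qquad\text{for every }\eta>0 .
\end{equation}

There are coordinates of slope on both sides of $\rho$. So for some $N$ there is a nonzero $F\in\CC^\rho_{Nk}$ divisible by $d_0d_\infty$. On $\mathcal{K}$ we have $|d_0d_\infty|\ge c\min_i|F/F_i^N|$, and the quotients $F/F_i^N$ are nonzero rational functions on $Z_\rho$. Hence, near a general point of any prime divisor $\{z=0\}$ of $Z_\rho$, the sections $\sigma_i$ are $O(|z|^{-\eta})$ for every $\eta>0$. They are therefore holomorphic there, and by normality they are holomorphic on all of $Z_\rho$. The lower bound in \eqref{eqn:twosided} persists by continuity, so they have no common zero. They define a birational morphism $Z_\rho\to Q_\rho$ under which $\OO(k)$ pulls back to $\mathcal{L}^k$.

Suppose this morphism contracts an algebraic curve. The ratios of the $\sigma_i$ are constant on the curve, so by \eqref{eqn:twosided} some $-\log\|\sigma_i\|$ is bounded above on it. A subharmonic function bounded above on a punctured compact Riemann surface is constant. This contradicts strict plurisubharmonicity, because $Z_\rho\to G\backslash\D$ is finite. So the morphism is quasi-finite, and Zariski's main theorem shows that it is an open embedding.

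Finally, each point of $Z_\rho$ is a limit of general points whose representatives converge in $\mathcal{K}$. The norms $\|\sigma_i\|$ stay bounded along such a sequence, and hence so does $\|\omega\|$. By Lemma~\ref{lem:norm} the limit in $\mathcal{K}$ is stable.
\end{proof}

\begin{rem}\label{rem:lift}
Suppose that the period map to $G\backslash\D$ extends holomorphically to a neighborhood of a stable point $a\in V$. Since $Z_\rho$ is finite over $G\backslash\D$, Riemann's extension theorem shows that $V\dashrightarrow Z_\rho$ extends as well. Its composite with $Z_\rho\subset Q_\rho$ is the quotient map. Hence the image of $a$ in $Q_\rho$ lies in $Z_\rho$.
\end{rem}

\section{Computation of the local monodromy}

In this section and the next, $\rho=1-1/m$. To each prime divisor of $V$ we attach a number $k\in\{1,2,3,4,6,\infty\}$. For $\{\delta_0=0\}$ we set $k=2$. For $\{d_0=0\}$ and $\{d_\infty=0\}$ we take the values $k_0$ and $k_\infty$ below. For every other divisor, including $\{\Res=0\}$, we set $k=1$.
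\begin{center}
\begin{tabular}{c|cccccc}
$n$ & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$k_0$ & $\infty$ & 6 & $\infty$ & 3 & 4 & 6\\
$k_\infty$ & 6 & 6 & 1 & 6 & 1 & 1
\end{tabular}
\end{center}
For $n=3$ and $n=5$, the coordinate $d_0$ is the only one of slope less than $\rho$. So the two divisors with $k=\infty$ contain no stable point.

\begin{prop}\label{prop:mono}
If $k<\infty$, the monodromy $\gamma$ of $H_a$ around a general point of the divisor satisfies $\gamma^k=1$.
\end{prop}

The proof occupies the rest of the section. In each case we choose $\ell$ and study the surfaces $\mathcal{Y}^{(\ell)}$ over a transversal disc. The central fiber acquires isolated singularities. A rational double point that is present on all fibers can be resolved simultaneously and plays no role. We use the standard facts about vanishing cycles from \cite{AGV}. In particular, after Poincar\'e duality, the image of $\gamma-1$ on $H_a$ lies in the relevant $\tau$-eigenspace of the span of the vanishing cycles. Near $t=\infty$ we write $1/t=\sigma^\ell$.

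\subsection{The divisors $\Res=0$ and $\delta_0=0$}
Take $\ell=12$. At a general point of $\{\Res=0\}$ the surface is smooth, so $\gamma=1$. At a general point of $\{\delta_0=0\}$ it has twelve ordinary double points. The monodromy lies in the group generated by the reflections in twelve pairwise orthogonal roots, so $\gamma^2=1$.

\subsection{The divisor $d_\infty=0$ for $m=3,4$}
Take $\ell=m$. The local equations are
\begin{align*}
 y^2&=x^3+(f_5\sigma+\cdots)x+g_8+g_7\sigma^3+\cdots&&(m=3),\\
 y^2&=x^3+(f_5+f_4\sigma^4+\cdots)x+g_7\sigma^2+\cdots&&(m=4).
\end{align*}
At $g_8=0$ the first has an $A_1$ singularity, and at $f_5=0$ the second has an $A_2$ singularity. The lattice $A_1$ has no isometry of order $3$, and $A_2$ has no isometry of order $4$. Hence $\tau$ has only the eigenvalues $\pm1$ on the vanishing cycles, and $\gamma=1$ on $H_a$.

\subsection{The divisor $d_\infty=0$ for $m=6$}
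Take $\ell=6$. Give $(\sigma,x,y)$ the weights $(1,2,3)$. The local equation is
\[
 y^2-x^3-f_4\sigma^4x-g_6\sigma^6-(\text{terms of higher weight})=g_7 .
\]
The leading part has an isolated singularity, because $4f_4^3+27g_6^2\neq0$ at a general point. The deck group is generated by $(\sigma,x,y)\mapsto(\zeta_6\sigma,\zeta_6^2x,\zeta_6^3y)$. Scaling the higher terms to zero is an equivariant topologically trivial deformation of the Milnor fibration. For the leading part, the map just displayed is the geometric monodromy. So the monodromy acts on the relevant eigenspace of vanishing cycles by a primitive sixth root of unity $\zeta$. Thus $(\gamma-\zeta)(\gamma-1)=0$ on $H_a$, and $\gamma^6=1$.

\subsection{The divisor $d_0=0$ for $R_0=D_4$}
Take $\ell=12$. The local equation is
\[
 y^2=x^3+(f_2+f_3s^{12}+\cdots)x+g_3+g_4s^{12}+\cdots,
\]
and $\tau(s,x,y)=(\zeta_{12}s,x,-y)$. At a general point of the divisor, the cubic over $s=0$ has a double root. Apply the Morse lemma in $x$, with $s^{12}$ and the coefficients as parameters. It gives equivariant coordinates in which the equation is
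\[
 y^2-X^2-s^{12}=z,
\]
where $z$ is a local equation of the divisor. The geometric monodromy is $(s,X,y)\mapsto(\zeta_{12}s,-X,-y)$. This is the composite of $\tau$ with $X\mapsto-X$, and the latter acts as $-1$ on vanishing cycles. So $(\gamma+\zeta)(\gamma-1)=0$ on $H_a$ for a primitive $m$th root of unity $\zeta$. For $m=6,4,3$, the number $-\zeta$ has order $3,4,6$ respectively, as required.

\subsection{The divisor $d_0=0$ for $n=4$}
Take $\ell=6$. The local equation is
\[
 y^2=x^3+(f_3s^2+f_4s^8)x+g_4+g_5s^6+\cdots .
\]
Varying $g_4$ gives the Milnor fibration of a $D_4$ singularity. Its monodromy is a Coxeter element of $D_4$, which has order $6$. This completes the proof of Proposition~\ref{prop:mono}.\qed

\section{The Jacobian of the twisted periods}

Write $P=(P_0,\dots,P_n)$, and let $\mathrm{vol}$ be the standard holomorphic volume form on $V$. By Proposition~\ref{prop:torelli},
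\[
 dP_0\wedge\dots\wedge dP_n=J\cdot(\xi\lrcorner\,\mathrm{vol})
\]
for a multivalued holomorphic function $J$ on $V^\circ$ without zeros. Monodromy multiplies $J$ by units of $\OO$, so $J^{12}$ is single-valued. By \eqref{eqn:scaling}, $J$ has weight $-(n+1)-w$, where $w$ is the sum of the weights of the coordinates of $V$.

\begin{thm}\label{thm:jacobian}
Up to nonzero constants, $\delta=\delta_0$ and
\[
 J=\delta^{-1/2}\,d_0^{\,1/k_0-1}\,d_\infty^{\,1/k_\infty-1}.
\]
Near a general point of a prime divisor $\{z=0\}\subset V$ with $k<\infty$, the map $[P]$ extends to a holomorphic submersion from the cover with coordinate $z^{1/k}$ to $\B^n$.
\end{thm}
\begin{proof}
Take a polydisc around a general point of a prime divisor $\{z=0\}$. Such a point is semistable, so Lemma~\ref{lem:norm} gives $c\le\|\omega\|=O(|z|^{-\eta})$ for every $\eta>0$. Holomorphic maps do not increase the Kobayashi distance. Hence, on a sector of the punctured polydisc, the hyperbolic distance from $[P]$ to a base point is $O(\log\log|z|^{-1})$. The Euclidean length of a positive vector is at most its Hodge norm times an exponential of that distance. It follows that
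\[
 P_i=O(|z|^{-\eta})\qquad\text{for every }\eta>0 .
\]
Cauchy's estimates give $J=O(|z|^{-1-\eta})$ for every $\eta>0$. As $J^{12}$ is single-valued, $J=O(|z|^{-1})$.

If $k<\infty$, Proposition~\ref{prop:mono} shows that $P$ is single-valued on the cover with coordinate $z^{1/k}$. By the bound above it extends holomorphically there. So in all cases
\begin{equation}\label{eqn:order}
 J=O(|z|^{1/k-1}).
\end{equation}
By \eqref{eqn:boundary}, \eqref{eqn:order} and Hartogs' theorem,
\[
 \Phi=\big(J\,\delta_0^{1/2}\,d_0^{\,1-1/k_0}\,d_\infty^{\,1-1/k_\infty}\big)^{12}
\]
is a nonzero homogeneous holomorphic function on all of $V$.

We now compute its weight. The discriminant $\Disc$ has weight $24(n+1)$, and $\Res$ has weight $4\deg\tilde g+6\deg\tilde f$. Lemma~\ref{lem:disc} then gives the following values.
\begin{center}
\begin{tabular}{c|cc|ccc}
$n$ & $\operatorname{wt}\Res$ & $n+1+w$ & $\frac12\operatorname{wt}\delta$ & $(1-\frac1{k_0})\operatorname{wt}d_0$ & $(1-\frac1{k_\infty})\operatorname{wt}d_\infty$\\[2pt]
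\hline
3 & 14 & 30 & 21 & 4 & 5\\
4 & 18 & 37 & 27 & 5 & 5\\
5 & 24 & 42 & 36 & 6 & 0\\
6 & 28 & 49 & 36 & 8 & 5\\
7 & 34 & 54 & 45 & 9 & 0\\
8 & 38 & 61 & 51 & 10 & 0
\end{tabular}
\end{center}
In each row the last three entries add up to $n+1+w$. Therefore $\Phi$ has weight $6(\operatorname{wt}\delta_0-\operatorname{wt}\delta)$. This is at most zero by \eqref{eqn:divides}. It is at least zero because all coordinates of $V$ have positive weight. Hence $\delta/\delta_0$ and $\Phi$ are constant.

In particular, the order in \eqref{eqn:order} is exact. So $dP_0\wedge\dots\wedge dP_n$ does not vanish on the cover, and $P$ is a submersion there. Its values are positive vectors, since $\|\omega\|\ge c$. Thus $[P]$ is a submersion to $\B^n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The ball uniformization}

\begin{prop}\label{prop:ball}
Let $\rho=1-1/m$. There is a finite-index subgroup $\Gamma\le\mathrm{U}(\Lambda)$, containing the scalars and the monodromy group, such that $[P]$ induces an isomorphism $Z_\rho\cong\Gamma\backslash\B^n$. The complement of $Z_\rho$ in $Q_\rho$ has codimension at least two.
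\end{prop}
\begin{proof}
Let $E$ be a prime divisor of $Q_\rho$. By Section~\ref{ssec:torus} it comes from a divisor of $V$ that meets the stable locus, and this divisor has $k<\infty$. Let $\widetilde N$ be the $k$-fold branched cover of a small neighborhood of a general point of it. Theorem~\ref{thm:jacobian} gives a submersion $\widetilde N\to\B^n$. By Remark~\ref{rem:lift}, $E$ meets $Z_\rho$. This proves the last assertion.

Compose a local section of the submersion with $\widetilde N\to Z_\rho$. The result is a local lift of $\B^n\to G\backslash\B^n$ to $Z_\rho$, passing through a general point of $E$. So the ramification index of $Z_\rho\to G\backslash\B^n$ along $E$ divides that of the Galois cover $\B^n\to G\backslash\B^n$ over the image of $E$. By Proposition~\ref{prop:open}, \emph{every} prime divisor of $Z_\rho$ arises in this way.

It follows that the normalized pull-back of $Z_\rho$ to $\B^n$ is unramified outside an analytic subset of codimension two. The complement of such a subset is simply connected, so the pull-back has a section there. The section extends by finiteness. We obtain a holomorphic map $\pi\colon\B^n\to Z_\rho$ over $G\backslash\B^n$.

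Put $\Gamma=\{\gamma\in G:\pi\circ\gamma=\pi\}$. Two lifts that agree at a general point agree everywhere. Hence $\Gamma$ has finite index, and the finite map $\Gamma\backslash\B^n\to Z_\rho$ is generically injective. Since $Z_\rho$ is normal and irreducible, this map is an isomorphism.

Finally, replace $\pi$ by a $G$-translate so that $\pi\circ[P]$ agrees with $V^\circ\to Z_\rho$ near one general point. By analytic continuation the two maps agree for all branches of $P$. Thus the monodromy group lies in $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainth2}}
Let $\Gamma_\rho$ be $\mathrm{O}^+(L)$ for $\rho=1$ and $\Gamma$ for $\rho=1-1/m$, so that $Z_\rho=\Gamma_\rho\backslash\D$. In both cases $Q_\rho\smallsetminus Z_\rho$ has codimension at least two. For $\rho=1$ this follows from Proposition~\ref{prop:k3} and Remark~\ref{rem:lift}, because $\Delta\equiv0$ forces $d_0=d_\infty=0$.

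The ring $\CC^\rho$ is normal. So Proposition~\ref{prop:open} gives, for sufficiently divisible $k$,
\[
 M_k(\Gamma_\rho)=H^0(Z_\rho,\mathcal{L}^k)=H^0(Q_\rho,\OO(k))=\CC_k^\rho ,
\]
where the identification is $\phi\mapsto\phi\circ P$.

Now let $k$ be arbitrary. If $\phi\in M_k(\Gamma_\rho)$, then $\phi\circ P$ is single-valued on $V^\circ$ and has a power in $\CC^\rho$. It therefore extends to $V$ and lies in $\CC_k^\rho$. The map $\phi\mapsto\phi\circ P$ is injective, because $p_\rho$ is dominant.

Conversely, let $0\ne F\in\CC_k^\rho$. Then $k$ is even and $\rho k\in\Z$, so $k$ is divisible by the number of scalars in $\Gamma_\rho$. Suppose that $a$ is general and $P(a')\in\Gamma_\rho P(a)$. Then $a'=(\lambda,\mu)\cdot a$, since $Z_\rho\subset Q_\rho^s$. A general point of $\D$ is fixed only by scalars, so \eqref{eqn:scaling} shows that $\lambda\mu^\rho$ is a scalar in $\Gamma_\rho$. Hence $F(a')=F(a)$. Thus $F=\phi\circ P$ for an invariant holomorphic function $\phi$ of degree $-k$, defined off an analytic subset of the cone. A power of $\phi$ is a modular form, so $\phi$ extends and is a modular form itself.\qed

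\subsection{Proof of Theorem~\ref{mainth1}}
Let
\[
 V^\flat=\begin{cases}\{\delta\,d_0\neq0\},&m=3,4,\\ \{\delta\,d_0\,d_\infty\neq0\},&m=6.\end{cases}
\]
A point of $V^\flat$ has a nonzero coordinate of slope $e_0/12<1-1/m$. It also has a nonzero coordinate of slope greater than $1$. For $m=6$ this is $g_7$, and for $m=3,4$ it is one of the two top coefficients, by Lemma~\ref{lem:disc}. So $V^\flat$ is stable for both values of $\rho$. The affine variety $\mathscr{M}=V^\flat/T$ is therefore open in both $Q_1$ and $Q_{1-1/m}$.

The ordinary period map extends to $V^\flat$ by Proposition~\ref{prop:k3}. All divisors that meet $V^\flat$ have $k=1$. So the twisted periods extend to $V^\flat$ without branching, by Theorem~\ref{thm:jacobian} and Hartogs' theorem. Their values remain positive vectors by Lemma~\ref{lem:norm}. By Remark~\ref{rem:lift} we obtain open embeddings
\[
 \mathrm{O}^+(L)\backslash\D(L)\ \hookleftarrow\ \mathscr{M}\ \hookrightarrow\ \Gamma\backslash\B^n .
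\]
Since $\mathscr{M}$ is affine, both complements have pure codimension one. Their components come from those components of $V\smallsetminus V^\flat$ that meet the respective stable locus. It remains to identify them.

On the orthogonal side, the divisor $\{g_7=0\}$ for $m=6$ has no stable point. At a general point of $\{\delta=0\}$ the K3 surface has an additional reducible fiber. At a general point of $\{d_0=0\}$ the fiber over $0$ gains a component. In both cases the Picard number exceeds $\operatorname{rk}S$. So each component is covered by the images of countably many hyperplane sections $r^\perp$ with $r\in L$ of negative norm. By Baire's theorem it equals one of these images.

On the ball side, every component of $V\smallsetminus V^\flat$ that meets the stable locus has $2\le k<\infty$. Let $E$ be the corresponding divisor of $\Gamma\backslash\B^n$, and let $\gamma\in\Gamma$ be the local monodromy. It fixes the values of $P$ along $z=0$. It is not the identity, since otherwise $P$ would be holomorphic in $z$ and $J$ would have no pole. The values of $[P]$ along $z=0$ fill a piece of a hypersurface, because they map onto an open piece of $E$. So $\gamma$ is a complex reflection, and the preimage of $E$ in $\B^n$ is the $\Gamma$-orbit of its mirror.

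On each side we have obtained the preimage of a divisor, so the union of hyperplane sections is locally finite.\qed

\subsection{Proof of Corollary~\ref{maincor}}
Here $m=6$, and no coordinate has slope strictly between $5/6$ and $1$. A point that is $5/6$-stable or $1$-stable is therefore $11/12$-stable. So $Q^s_{5/6}$ and $Q_1^s$ are open in $Q_{11/12}$, and they contain $Z_{5/6}$ and $Z_1$ by Proposition~\ref{prop:open}. For the value $11/12$ every semistable point is stable. Hence $Q_{11/12}$ has only finite quotient singularities.\qed

\appendix
\section{Appendix}\label{appendix}
By Theorem~\ref{mainth2}, each ring of modular forms is spanned by the monomials in the $f_i$ and $g_j$ that are annihilated by $\xi$. In the five cases below, one side of $\rho$ contains the slope of a single coordinate, and the $\xi$-weight of that coordinate divides all the others. The ring is then free, with the following generators.

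\begin{table}[htbp]
\centering
\caption{Orthogonal modular forms.}
\begin{tabular}{c|l|l}
\hline
$n$ & generators of $M_*(\mathrm{O}^+(L))$ & weights\\
\hline
3 & $f_4,\ g_6,\ f_3g_7,\ g_5g_7$ & 4, 6, 10, 12\\
4 & $f_4,\ g_6,\ f_3g_7,\ g_5g_7,\ g_4g_7^2$ & 4, 6, 10, 12, 18\\
6 & $f_4,\ g_6,\ f_3g_7,\ g_5g_7,\ f_2g_7^2,\ g_4g_7^2,\ g_3g_7^3$ & 4, 6, 10, 12, 16, 18, 24\\
\hline
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering
\caption{Unitary modular forms.}
\begin{tabular}{c|l|l}
\hline
$n$ & generators of $M_*(\Gamma)$ & weights\\
\hline
3 & $g_5,\ f_3^2f_4,\ f_3^3g_6,\ f_3^6g_7$ & 6, 12, 18, 30\\
5 & $f_3,\ g_4g_5,\ g_4^2f_4,\ g_4^3g_6,\ g_4^4f_5,\ g_4^5g_7$ & 4, 12, 16, 24, 28, 36\\
\hline
\end{tabular}
\end{table}

For $n=3$ the two compactifications are $\PP(2,3,5,6)$ and $\PP(1,2,3,5)$. These are the quotients of the Igusa quartic and the Segre cubic by the symmetric group on six letters, in agreement with the classical example.

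\end{document}
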